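\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Pw}{{\mathcal P}(\omega)}
\newcommand{\Pfin}{{\mathcal P}(\omega)/{\mathrm{fin}}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\tr}{{\mathfrak{tr}}}
\newcommand{\Spec}{{\mathsf{Spec}}_{\mathrm{tree}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\omoms}{[\omega]^\omega}
\newcommand{\ha}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Maximal trees from filters}
\author{Claude}
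\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Brendle's theorem that any regular uncountable $\kappa$ can be the least size
of a maximal subtree of $\Pfin$, and the size of a maximal subtree of $\Pw$, while the continuum $\cc$ is large.
The forcing is used to obtain a filter with a small base, and the tree is then defined from this base by an explicit formula.
The same argument yields maximal trees of all sizes from $\kappa$ to $\cc$ in one model.
\end{abstract}

\section{Introduction}

Let $\PP$ be a partial order with a top element. A {\em tree} in $\PP$ is a set $\T \sub \PP$ containing the top,
such that the members of $\T$ strictly above any given $t \in \T$ are well-ordered by $>$. Their order type is the {\em level} of the
node $t$. The {\em height} of $\T$ is the first empty level, and its {\em width} is the supremum of the sizes of the levels.
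A tree $\T' \supseteq \T$ {\em end-extends} $\T$ if no member of $\T' \sem \T$ lies above a node of $\T$, and $\T$ is
{\em maximal} if it has no proper end-extension. Maximality follows once we know that
\begin{itemize}
\item[$(*)$] each $p \in \PP$ is $\geq$ some node of $\T$ or is $\leq$ two incomparable nodes of $\T$,
\end{itemize}
for neither kind of $p$ can be a new node of an end-extension (cf.~\cite[Proposition 17.11]{Mo14}).

By trees in $\Pw$ we mean trees in $(\Pw \sem \{\emptyset\}, \sub)$. By trees in $\Pfin$ we mean trees in $(\omoms, \sub^*)$,
where $A \sub^* B$ says that $A \sem B$ is finite, and sets with finite symmetric difference are identified.
The {\em tree spectrum} $\Spec$ is the set of sizes of maximal trees in $\Pfin$, and its minimum is the {\em tree number} $\tr$.
Answering questions of Monk~\cite[Problems 156 and 157]{Mo14}, Campero-Arena, Cancino, Hru\v s\'ak, and
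Miranda-Perea~\cite{CCHM16} used a parametrized diamond principle to show that both orders may have maximal trees of size
$\omega_1 < \cc$. Brendle~\cite[Theorems 5 and 11]{Br16} then proved that for regular uncountable $\kappa \leq \lambda$ with
$\lambda^\omega = \lambda$, some ccc extension satisfies $\tr = \kappa$ and $\cc = \lambda$ and has a maximal tree of size $\kappa$ in $\Pw$.
He also added maximal trees of many regular sizes at once~\cite[Theorems 6 and 12]{Br16}.
In his proofs the tree grows along the iteration. There are two kinds of trees, each defined by five conditions, and
for each kind an extension lemma maintains these conditions with the help of several Mathias reals and further ccc forcing.

We prove these results without building a tree during the iteration. A family $\R$ of infinite sets is fixed in advance,
and one Mathias real is added at each step, so that in the end $\R$ is dense modulo a filter with a base of size $\kappa$.
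The tree is obtained afterwards by altering each member of $\R$ outside a set from the filter (Lemma~\ref{tree} in Section 2).
This gives the main theorem for both orders together (Theorem~\ref{main} in Section 3). With a different choice of $\R$,
the spectrum becomes the whole interval from $\kappa$ to $\cc$, singular cardinals included (Theorem~\ref{spectrum}).
We also recover the trees of uncountable height from~\cite{Br16} (Theorem~\ref{long} in Section 4).
The separate ZFC theorem of~\cite{Br16} on trees with countable levels is not discussed here.

Two ideas are taken from~\cite{Br16}: forcing with a filter that is maximal among those keeping certain sets positive, and
using complements of the generic sets to cover the small sets by nodes of the first level. Similar filters are used for
independent families in~\cite{FS19}. Our iteration is a relative version of the classical one for adding an ultrafilter with a
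small base (see the exercises in~\cite[Chapter VIII]{Ku80}), which is the case $\R = \{\omega\}$. Enlarging the members of a family by complements
of sets from filter bases is a device that also occurs, for ideal independent families, in~\cite[Theorem 3.5]{BCFS23}.

\section{Trees from filters}

All filters are proper and contain the cofinite sets. A set $C$ is {\em $\F$-positive} if it has infinite intersection with every
member of the filter $\F$ or, equivalently, if its complement is not in $\F$. A family of infinite sets is
{\em almost disjoint} ({\em a.d.}) if its members have pairwise finite intersections.

\begin{defi} \label{dense}
A nonempty family $\R \sub \omoms$ is {\em dense modulo} a filter $\F$ if
\begin{itemize}
\item[(i)] all members of $\R$ are $\F$-positive, and
\item[(ii)] for each $\F$-positive $C$ there are $R \in \R$ and $X \in \F$ with $R \cap X \sub C$.
\end{itemize}
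\end{defi}

For an infinite cardinal $\mu$, a {\em $\mu$-scheme} on $B \in \omoms$ is a family $\{R_s : s \in \mu^{<\omega}\}$ such that
$R_{\la\ra} = B$ and, for each $s$, the sets $R_{s \ha \la\alpha\ra}$, $\alpha < \mu$, are infinite subsets of $R_s$ with pairwise
finite intersections. Every infinite set carries an a.d.\ family of size $\cc$, so $\mu$-schemes exist whenever $\mu \leq \cc$.

\begin{lem} {\rm (Tree Lemma)} \label{tree}
Assume that a $\mu$-scheme $\{R_s : s \in \mu^{<\omega}\}$ on $\omega$ is dense modulo a filter $\F$ with a base of size at most $\mu$.
Then some tree of size $\mu$ and height $\omega$ is maximal both in $\Pw$ and in $\Pfin$.
\end{lem}

\begin{proof}
List a base of $\F$ as $\la X_\alpha : \alpha < \mu \ra$, with every member occurring at least twice.
For $s \in \mu^{<\omega}$ let $Y_s = \bigcap_{i < |s|} X_{s(i)} \in \F$, where $Y_{\la\ra} = \omega$, and put
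\[
A_s = \begin{cases} R_s \cup (\omega \sem Y_s) & \mbox{if } |s| \leq 1, \\
                    R_s \cap Y_s & \mbox{if } |s| \geq 2. \end{cases}
\]
Thus $A_{\la\ra} = \omega$, and $A_s$ agrees with $R_s$ on $Y_s$. In particular, $A_s$ is infinite.
We show that $\T = \{A_s : s \in \mu^{<\omega}\}$ is as required.

If $s \sub t$, then $A_t \sub A_s$. This is trivial when $s = \la\ra$ or $s = t$, and otherwise
$A_t = R_t \cap Y_t \sub R_s \cap Y_s \sub A_s$. If $s \not\sub t$, choose $u \supseteq t$ incomparable with $s$.
Then $R_u \sub^* R_t \sem R_s$, so $R_t \sem R_s$ is $\F$-positive. Since $A_t \sem A_s$ agrees with this set on $Y_s \cap Y_t$,
it is infinite. Hence
\[ A_t \sub A_s \iff A_t \sub^* A_s \iff s \sub t, \]
and in both orders $\T$ is a tree isomorphic to $\mu^{<\omega}$.

To check $(*)$ in both orders, let $C \sub \omega$. If $C$ is $\F$-positive, there are $s$ and $\alpha$ with $R_s \cap X_\alpha \sub C$,
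and then $A_{s \ha \la\alpha,\alpha\ra} \sub C$. If not, there are $\alpha \neq \beta$ with $X_\alpha = X_\beta \sub \omega \sem C$,
and then $C$ is contained in the incomparable nodes $A_{\la\alpha\ra}$ and $A_{\la\beta\ra}$.
\end{proof}

A set $S$ {\em splits} $A$ if $A \cap S$ and $A \sem S$ are infinite. The {\em reaping number} $\rr$ is the least size of a subfamily
of $\omoms$ whose members are not all split by one set. We recall why $\rr \leq \tr$~\cite[p.~81]{CCHM16}.
Given a tree $\T$ in $\Pfin$ of size less than $\rr$, let $S$ split all nodes and all infinite complements of nodes.
Then $S$ almost contains no node and is almost contained only in the top node, so $\T \cup \{S\}$ properly end-extends $\T$.

\section{Forcing: filters with small bases}

For a filter $\G$, conditions in {\em Mathias forcing} $\MM(\G)$ are pairs $(a,Y)$ with $Y \in \G$ and $a$ a finite subset of $\min Y$,
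and $(b,Z) \leq (a,Y)$ means $a \sub b \sub a \cup Y$ and $Z \sub Y$. This forcing is $\sigma$-centered and atomless.
By density, the union of the finite parts of the generic filter is almost contained in every member of $\G$ and has
infinite intersection with every $\G$-positive set of the ground model.

We use the following standard facts about a finite support iteration of atomless ccc forcings of regular uncountable length $\kappa$,
with intermediate models $V_\xi$ (see~\cite[Chapter VIII]{Ku80} and~\cite[Section 11]{Bl10}). The iteration is ccc,
any family of fewer than $\kappa$ reals of $V_\kappa$ is contained in some $V_\xi$ with $\xi < \kappa$, and $V_{\xi + \omega}$ contains
a Cohen real over $V_\xi$. Since this real splits all infinite subsets of $\omega$ in $V_\xi$, we have $\rr \geq \kappa$ in $V_\kappa$.

\begin{lem} \label{filter}
Let $\kappa \leq \cc$ be regular uncountable and let $\R \sub \omoms$ be nonempty. There is a ccc extension with the same value of $\cc$
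in which $\rr \geq \kappa$ and $\R$ is dense modulo a filter generated by the cofinite sets and a $\sub^*$-decreasing sequence
$\la X_\xi : \xi < \kappa \ra$.
\end{lem}

\begin{proof}
We add the $X_\xi$ by a finite support iteration of length $\kappa$, making sure that each of them has infinite intersection with every $R \in \R$.
In $V_\xi$, the cofinite sets and the $\sub^*$-decreasing sequence $\la X_\eta : \eta < \xi \ra$ generate a filter for which all members of $\R$
are positive. By Zorn's Lemma, extend it to a filter $\G_\xi$ maximal with this property. Force with $\MM(\G_\xi)$ and let $X_\xi$ be the
generic set. It is almost contained in all earlier $X_\eta$ and has infinite intersection with every $R \in \R$, as desired.

In $V_\kappa$, let $\F$ be generated by the cofinite sets and the $X_\xi$. Clause (i) of Definition~\ref{dense} holds by construction.
For (ii), let $C$ be $\F$-positive and take $\xi < \kappa$ with $C \in V_\xi$. As $C \cap X_\xi$ is infinite, $\omega \sem C \notin \G_\xi$.
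By maximality of $\G_\xi$, there are $R \in \R$ and $Y \in \G_\xi$ such that $R \cap Y \cap (\omega \sem C)$ is finite.
Therefore $R \cap X_\xi \sub^* C$, that is, $R \cap (X_\xi \sem n) \sub C$ for some $n$.

We have already seen that $\rr \geq \kappa$ in $V_\kappa$. Finally, there are $\kappa \leq \cc$ iterands, each of size at most the current
continuum, and $\cc^\omega = \cc$. So the usual count of nice names shows inductively that $\cc$ does not change.
\end{proof}

\begin{thm} \label{main}
Assume $\kappa$ is regular uncountable and $\lambda = \lambda^\omega \geq \kappa$. Then, in some ccc extension, $\tr = \kappa$, $\cc = \lambda$,
and there is a tree of size $\kappa$ and height $\omega$ that is maximal both in $\Pw$ and in $\Pfin$.
\end{thm}

\begin{proof}
Make $\cc = \lambda$ by adding $\lambda$ Cohen reals, and apply Lemma~\ref{filter} to a $\kappa$-scheme on $\omega$.
The sets $X_\xi \sem n$ form a base of the resulting filter, so Lemma~\ref{tree} provides the tree. Hence $\kappa \leq \rr \leq \tr \leq \kappa$.
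\end{proof}

Since $\R$ is arbitrary in Lemma~\ref{filter}, one filter can serve many schemes.

\begin{thm} \label{spectrum}
In Theorem~\ref{main} we may require that, for every cardinal $\mu$ with $\kappa \leq \mu \leq \lambda$, some tree of size $\mu$ and height $\omega$
is maximal both in $\Pw$ and in $\Pfin$. Then $\Spec$ consists exactly of these $\mu$.
\end{thm}

\begin{proof}
After adding the Cohen reals, choose an a.d.\ family $\{B_\mu : \kappa \leq \mu \leq \lambda\}$ and a $\mu$-scheme $\R_\mu$ on each $B_\mu$.
Apply Lemma~\ref{filter} to $\R = \bigcup_\mu \R_\mu$, and let $\F$ be the filter obtained. If $R \cap X \sub B_\mu$ with $R \in \R$ and $X \in \F$,
then $R \cap B_\mu$ is infinite, and so $R \in \R_\mu$. It follows that $\R_\mu$ is dense modulo the filter $\{X \cap B_\mu : X \in \F\}$ on $B_\mu$,
which has a base of size at most $\kappa \leq \mu$. Identify $B_\mu$ with $\omega$ and use Lemma~\ref{tree}.
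No other sizes occur, because $\tr \geq \rr \geq \kappa$ and $\cc = \lambda$.
\end{proof}

In particular, given any nonempty set $K$ of uncountable cardinals, the choice $\kappa = \omega_1$ and $\lambda = (\sup K)^\omega$ yields maximal trees of all
sizes in $K$. This includes~\cite[Theorems 6 and 12]{Br16}. Brendle asked which sets can be forced to be exactly the
spectrum~\cite[Question 7]{Br16}. Theorem~\ref{spectrum} realizes intervals, but we do not know how to leave a gap.

\begin{ques}
Does ZFC prove that $\Spec$ contains every cardinal between $\tr$ and $\cc$?
\end{ques}

\section{Trees with long branches}

The witness for $\tr = \kappa$ in~\cite[Theorem 5]{Br16} has height $\kappa$. To get trees of this shape, we replace the scheme by an a.d.\ family.

\begin{lem} \label{chains}
Let $\kappa$ be regular uncountable and $\mu \geq \kappa$. Assume that an a.d.\ family $\{R_\alpha : \alpha < \mu\}$ of size $\mu$, listed without repetition,
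is dense modulo the filter $\F$ generated by the cofinite sets and a $\sub^*$-decreasing sequence $\la X_\xi : \xi < \kappa \ra$.
Then $\Pfin$ has a maximal tree of height $\kappa$ and width $\mu$.
\end{lem}

\begin{proof}
Let $f : \mu \to \kappa$ take each value at least twice, and put
\[ A_\alpha = R_\alpha \cup (\omega \sem X_{f(\alpha)}), \qquad b_\alpha = \{A_\alpha\} \cup \{R_\alpha \cap X_\xi : \xi < \kappa\}. \]
Each $b_\alpha$ is well-ordered by $\supseteq^*$, and each of its members agrees with $R_\alpha$ on a set in $\F$. For $\alpha \neq \beta$ the set
$R_\alpha \sem R_\beta$ is $\F$-positive, so no member of $b_\alpha$ is almost contained in a member of $b_\beta$.
Thus $\{\omega\} \cup \bigcup_{\alpha < \mu} b_\alpha$ is a tree, with $\mu$ disjoint chains below the top.
It satisfies $(*)$: a positive set almost contains some $R_\alpha \cap X_\xi$, and any other set is almost disjoint from some $X_\xi$
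and hence almost contained in two of the $A_\alpha$.

It remains to see that $b_\alpha$ has length $\kappa$. By regularity, it suffices to show that it has no last element.
Partition $R_\alpha \cap X_\xi$ into two infinite sets. One of them is positive, so it almost contains some $R_\beta \cap X_\eta$, and
almost disjointness gives $\beta = \alpha$. Then $R_\alpha \cap X_\eta$ is strictly below $R_\alpha \cap X_\xi$.
\end{proof}

\begin{thm} \label{long}
In Theorem~\ref{spectrum} we may further require that, for every cardinal $\mu$ with $\kappa \leq \mu \leq \lambda$, there is a maximal tree in $\Pfin$
of height $\kappa$ and width $\mu$.
\end{thm}

\begin{proof}
In the proof of Theorem~\ref{spectrum}, choose the initial a.d.\ family with two members $B_\mu$ and $B'_\mu$ for each $\mu$, and include in $\R$
an a.d.\ family of $\mu$ subsets of $B'_\mu$. As before, this family is dense modulo the trace of $\F$ on $B'_\mu$, and Lemma~\ref{chains} applies there.
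\end{proof}

\end{document}
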